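\documentclass[twoside,centertags]{amsart}
\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exm}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\sT}{\mathsf T}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{Closed formulas for cylinders of cellular DG-operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give closed formulas for small cylinders of cellular DG-operads, symmetric or not, over any commutative ring and with operations in all arities. These cylinders are characterized by a normalization condition, do not depend on the order of the cells, have relative versions, and extend to cosimplicial frames. In the non-symmetric case the differential is a sum over nested trees with no redundant term. We also prove that small cylinders of DG-operads, unlike those of DG-algebras, cannot be functorial.
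\end{abstract}

\maketitle

\section*{Introduction}

In order to compute with homotopies one needs a cylinder whose differential can be written down. A cellular differential graded (DG) algebra has a cylinder which is \emph{small}, meaning that it has three generators $x_0$, $x_1$, $\sigma x$ for each generator $x$ of the algebra. Its differential is given by a closed formula \cite[\S I.7]{Bau}, and it is functorial, as is its analogue for DG-categories \cite{KL}. Commutative DG-algebras have small cylinders in characteristic $0$, defined by exponentials.

For DG-operads over a general ring there are two constructions. Fresse \cite{Fre} gave a closed formula for cobar constructions of connected cooperads. It allows symmetric operads, but the differential must be at most quadratic. Muro \cite{Mur} allowed arbitrary cellular differentials, operations of arities $0$ and $1$, and relative cell complexes. His construction is limited to non-symmetric operads. It proceeds by transfinite recursion, and the result depends on the order in which the cells are attached. Later work stays with cobar constructions: Hoffbeck, Leray and Vallette \cite{HLV} treat properads, and Verstraete \cite{Ver} builds cosimplicial frames over any field for connected cooperads, after a specific resolution in the symmetric case.

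We obtain the advantages of both constructions at once. Let $\cO$ be obtained from a DG-operad $\cO_0$ by attaching cells $V$. For each simplicial set $K$ we define a DG-operad $\cO\otimes K$ generated over $\cO_0$ by $N(K)\otimes V$, where $N$ denotes normalized chains. These operads form a cosimplicial frame (Theorem \ref{frame}). Nothing is assumed in the non-symmetric case, nor in characteristic $0$. In the remaining symmetric cases we need a freeness or projectivity condition, which every cellular operad satisfies. The cylinder $I\cO=\cO\otimes\Delta^1$ is the unique one satisfying a simple normalization condition (Theorem \ref{unique}).

The main results are the closed formulas of Section \ref{closed}. Theorem \ref{brackets} expresses the differential of every $\cO\otimes K$ through the iterated differential of $\cO$ and operators which do not involve the attaching maps. It covers all cellular symmetric operads. In the whole setting of \cite{Mur}, Theorem \ref{nests} gives the differential of the cylinder as an explicit sum over nested trees, with coefficients $\pm1$. We do not claim that the symmetric formula is free of cancellations. In Section \ref{examples} we recover Fresse's formula and computations of Muro, and we describe $\infty$-morphisms of algebras over any cellular operad.

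One would also like functoriality. We show in Section \ref{obstructions} that this is impossible for any small cylinder, over any non-zero ring, even on free operads with trivial differential. We also show that our conditions on the symmetric group actions cannot be dropped.

The use of tensor product homotopies and of the perturbation lemma in this problem is due to Muro, and the mere existence of small cylinders for cellular symmetric operads is a mild extension of his argument. Defining chain maps by means of contractions of simplices, and characterizing them by the image of the contraction, is the method of Brumfiel and Morgan \cite{BM}. The alternation of differentials and reorderings in Theorem \ref{brackets} is modeled on the Barratt--Eccles coaction of Le Grignou and Roca i Lucio \cite{LR}.

\section{Cylinders}\label{cylinders}

Throughout, $\Bbbk$ is a commutative ring, complexes are $\mathbb Z$-graded with differential of degree $-1$, and signs follow the Koszul rule. Operads may be non-symmetric or symmetric. A \emph{collection} is accordingly a sequence or a symmetric sequence, and $\cF$ is the free operad functor. Symmetric sequences of the form $U\otimes\Bbbk[\Sigma]=\{U(n)\otimes\Bbbk[\Sigma_n]\}_{n\geq0}$ are called \emph{$\Sigma$-free}.

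A \emph{strong deformation retraction} (SDR) of a complex $Y$ onto a complex $X$ consists of chain maps $i\colon X\to Y$ and $p\colon Y\to X$ and a degree $1$ map $h\colon Y\to Y$ with
\[pi=1,\qquad ip-1=dh+hd,\qquad hi=0,\qquad ph=0,\qquad h^2=0.\]
We need the following case of the basic perturbation lemma \cite{Bro}.

\begin{lem}\label{bpl}
Let $(i,p,h)$ be an SDR of $(Y,\delta)$ onto $(X,0)$. Let $d=\delta+\epsilon$ be a differential on $Y$ such that $h\epsilon$ is locally nilpotent. Suppose that $X$ has a differential $d$ for which $i$ and $p$ are chain maps. Put $H=\sum_{k\geq0}(h\epsilon)^kh$. Then $(i,p,H)$ is an SDR of $(Y,d)$ onto $(X,d)$.
\end{lem}

The usual corrections to $i$ and $p$ vanish because $\epsilon i=id$ and $p\epsilon=dp$. Write $S$ for the image of $h$. Then $H$ takes values in $S$, both $H$ and $p$ vanish on $S$, and hence
\begin{equation}\label{inverse}
h\delta(s)=-s=Hd(s),\qquad s\in S.
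\end{equation}

\begin{defn}[{\cite[\S1]{Mur}}]
A DG-operad $\cO$ is \emph{relatively pseudo-cellular} over a DG-suboperad $\cO_0$ if, as a graded operad,
\[\cO=\cO_0\amalg\cF(V),\qquad V=\bigoplus_{\beta<\alpha}V_\beta,\]
where $\alpha$ is an ordinal, the $V_\beta$ are collections of complexes, and $d=d_V+\partial$ on $V$, with
\[\partial(V_\beta)\subset\cO_\beta:=\cO_0\amalg\cF\Big(\bigoplus_{\gamma<\beta}V_\gamma\Big).\]
The \emph{absolute} case is that in which $\cO_0$ is the initial operad. An absolutely pseudo-cellular operad is \emph{cellular} if each $V_\beta(n)$ has trivial differential and is degreewise free over $\Bbbk$, or over $\Bbbk[\Sigma_n]$ in the symmetric case.
\end{defn}

Until Section \ref{obstructions}, $\cO$ is relatively pseudo-cellular and one of the following holds.
\begin{enumerate}
\item[(a)] $\cO$ is non-symmetric.
\item[(b)] $\cO$ is symmetric, $V_\beta=U_\beta\otimes\Bbbk[\Sigma]$ for sequences of complexes $U_\beta$, and the graded symmetric sequence underlying $\cO_0$ is $\Sigma$-free.
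\item[(c)] $\cO$ is symmetric, the $V_\beta$ are as in (b), and $\cO(0)=0$.
\item[(d)] $\cO$ is symmetric, and the graded symmetric sequences underlying $\cO_0$ and the $V_\beta$ are retracts of $\Sigma$-free ones.
\end{enumerate}
The decompositions and retractions are fixed once and for all. We put $U_\beta=V_\beta$ in cases (a) and (d), and $U=\bigoplus_\beta U_\beta$ in all cases. Cellular symmetric operads satisfy (b). If $\mathbb Q\subset\Bbbk$, then (d) always holds, by averaging.

The coproduct of $\cO_0$ with a free operad is spanned by labeled \emph{alternating trees}. Their inner vertices of odd level are \emph{white} and labeled in $\cO_0$. Those of even level are \emph{black} and labeled by generators. All leaves have even level. In the symmetric case the leaves are numbered and labeled trees are taken up to isomorphism.

In cases (a)--(c) these trees have preferred planar embeddings. In (a) they are planar already. In (b), the free actions on the labels amount to the choice of an embedding. In (c), we order the incoming edges of each vertex by the least leaf above them, as for shuffle operads \cite{DK}. The vertices and leaves of a planar tree are totally ordered by the \emph{path order}, which traverses the tree depth first, from the root and from left to right.

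For a sequence $X$ of graded modules, with $X(0)=0$ in case (c), let $\sT(X)$ be $\cO_0\amalg\cF(X)$ in case (a) and $\cO_0\amalg\cF(X\otimes\Bbbk[\Sigma])$ in cases (b) and (c). We obtain a decomposition, natural in $X$,
\begin{equation}\label{monomials}
\sT(X)(n)=\bigoplus_\tau M_\tau\otimes X(n_1)\otimes\cdots\otimes X(n_r).
\end{equation}
Here $M_\tau$ collects the white labels, and the other factors are the black labels in path order. Pure tensors are called \emph{monomials}.

For a simplicial set $K$, consider the graded operad
\[\cO\otimes K=\cO_0\amalg\cF(N(K)\otimes V).\]
Let $\delta$ be the derivation induced by the differential of $N(K)$, and $d'$ the one induced by the differentials of $\cO_0$ and $V$. This operad has two further gradings. If the black labels of a tree are $c_j\otimes y_j$, with $c_j$ a simplex and $y_j\in V_{\beta_j}$, $1\leq j\leq r$, its \emph{dimension} is $\sum_j\dim c_j$. Its \emph{weight} is the natural (commutative) sum of the ordinals $\omega^{\beta_j}$. The weight determines $r$.

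Let $i\colon\Delta^0\to\Delta^n$ be the vertex $0$ and $p\colon\Delta^n\to\Delta^0$ the projection. We denote simplicial maps and the maps which they induce by the same letters. Together with
\[\kappa[v_0,\dots,v_m]=-[0,v_0,\dots,v_m],\]
the maps $i$ and $p$ form an SDR of $N(\Delta^n)$ onto $\Bbbk$.

\begin{lem}\label{contraction}
There are SDRs $(i,p,h)$ of $(\cO\otimes\Delta^n,\delta)$ onto $(\cO,0)$, $n\geq0$, such that $h$ preserves weight, raises dimension by one, restricts to $\kappa\otimes1$ on $N(\Delta^n)\otimes U$, and commutes with all maps $\Delta^m\to\Delta^n$ preserving the vertex $0$. In case (d), $h$ is equivariant.
\end{lem}

\begin{proof}
The homotopy $\kappa$ commutes with maps preserving the vertex $0$. In cases (a)--(c), define $h$ on each summand of \eqref{monomials} as the tensor product homotopy
\begin{equation}\label{trick}
h=\sum_{j=1}^r1\otimes(ip)^{\otimes(j-1)}\otimes\kappa\otimes1^{\otimes(r-j)}.
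\end{equation}
It has all the required properties. It is equivariant in case (b), where the symmetric groups only renumber the leaves.

In case (d), note that the graded symmetric sequence $\cO\otimes\Delta^n$ and the differential $\delta$ depend functorially on the graded symmetric sequences $\cO_0$ and $V_\beta$. So $(\cO\otimes\Delta^n,\delta)$ is a natural retract of a complex to which \eqref{trick} applies. The induced homotopy $h_1$ has all the required properties, except perhaps $h_1^2=0$. As in \cite{LS}, put $h=-h_1\delta h_1$. From $\delta h_1+h_1\delta=ip-1$ we get $\delta h+h\delta=ip-1$ and $\delta h_1^2=h_1^2\delta$, whence $h^2=0$. On trees with one black vertex, both $h_1$ and $h$ are given by $\kappa$.
\end{proof}

\begin{rem}\label{S}
In cases (a)--(c), $S$ is spanned by the monomials in which the first simplex other than $[0]$ exists and has the form $[0,v_1,\dots,v_m]$ with $m>0$. Indeed, $h$ takes values in this span. Conversely, such a monomial $s$ is killed by $h$ and $p$, so $s=-h\delta s$.
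\end{rem}

By a \emph{cofibration} we mean a map with the left lifting property for surjective quasi-isomorphisms. We write $d^j$ and $s^j$ for the cofaces and codegeneracies. Thus $d^0$ is the only coface which moves the vertex $0$.

\begin{thm}\label{frame}
The operads $\cO\otimes K$ have differentials $d=\delta+d'+D$, natural in $K$, where $D$ is a derivation which vanishes on $\cO_0$ and sends $N(K)\otimes V_\beta$ to $\cO_\beta\otimes K$. They have the following properties.
\begin{enumerate}
\item $\cO\otimes\Delta^0=\cO$, and $\cO\otimes-$ preserves colimits as a functor to DG-operads under $\cO_0$.
\item With $H=\sum_{k\geq0}(h(d'+D))^kh$, the triple $(i,p,H)$ is an SDR of $\cO\otimes\Delta^n$ onto $\cO$.
\item For $x\in U$ and any simplex $c\colon\Delta^n\to K$, we have $D(c\otimes x)=c\,(Hd^0)^n\partial x$.
\item If the collections $V_\beta$ are cofibrant and $K\subset L$, then $\cO\otimes K\to\cO\otimes L$ is a cofibration. In this case $\cO\otimes\Delta^\bullet$ is a cosimplicial frame on $\cO$ under $\cO_0$.
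\end{enumerate}
\end{thm}

\begin{proof}
We construct the differential on $\cO_\beta\otimes K$ by induction on $\beta$, taking unions at limit ordinals. Suppose that it has been constructed for $\beta$.

The derivation $D$ lowers weight, and $d'$ preserves both weight and dimension. Hence $h(d'+D)$ sends a homogeneous element of $\cO_\beta\otimes\Delta^n$ to a finite sum of homogeneous elements, each having either smaller weight, or equal weight and larger dimension. In a given weight the dimension is at most $nr$. By well-founded induction, $h(d'+D)$ is locally nilpotent. Lemma \ref{bpl} then gives (2) for $\cO_\beta$. Moreover, $H$ commutes with all maps preserving the vertex $0$.

Define $\lambda_n\colon\cO_\beta\to\cO_\beta\otimes\Delta^n$ by $\lambda_0=1$ and $\lambda_n=-Hd^0\lambda_{n-1}$. We claim that, for $n\geq1$,
\begin{equation}\label{lambda}
s^j\lambda_n=0,\qquad d\lambda_n=\sum_{j=0}^n(-1)^jd^j\lambda_{n-1}+(-1)^n\lambda_nd.
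\end{equation}
We argue by induction on $n$. First, $s^0\lambda_n=-H\lambda_{n-1}=0$, because $H^2=0$, and $H=0$ on $\cO_\beta\otimes\Delta^0$. For $j>0$ we have $s^j\lambda_n=-Hd^0s^{j-1}\lambda_{n-1}=0$.

For $n=1$ the second equation reads $-(dH+Hd)d^0=d^0-d^1$, which holds since $ipd^0=d^1$. For $n>1$ we have $pd^0\lambda_{n-1}=0$, so
\begin{align*}
d\lambda_n&=d^0\lambda_{n-1}+Hd^0d\lambda_{n-1}\\
&=d^0\lambda_{n-1}+\sum_{j=0}^{n-1}(-1)^jHd^0d^j\lambda_{n-2}+(-1)^n\lambda_nd.
\end{align*}
Now $Hd^0d^j=Hd^{j+1}d^0=d^{j+1}Hd^0$, and \eqref{lambda} follows.

By \eqref{lambda}, the rule $c\otimes t\mapsto c\,\lambda_n(t)$ defines a natural chain map
\[\lambda\colon N(K)\otimes\cO_\beta\longrightarrow\cO_\beta\otimes K.\]
Put $D=\lambda(1\otimes\partial)$ on $N(K)\otimes U_\beta$. In cases (b) and (c), extend it equivariantly to $N(K)\otimes V_\beta$. In case (d) it is already equivariant. Since $d\partial+\partial d_V=0$, we have $dD+D(\delta+d')=0$ on $N(K)\otimes V_\beta$. This says that $d^2=0$ on the new generators. The definition of $D$ is formula (3), and it gives $D=\partial$ for $K=\Delta^0$. The induction is complete.

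Colimits of DG-operads are computed on the underlying graded operads, which gives the rest of (1). For (4), observe that $\cO\otimes L$ is relatively pseudo-cellular over $\cO\otimes K$, with cofibrant cells $W_\beta=(N(L)/N(K))\otimes V_\beta$. Each attachment is a push-out of the free operad map on the inclusion of the desuspension of $W_\beta$ in its cone. This map is a cofibration.
\end{proof}

\begin{defn}
The \emph{normalized cylinder} of $\cO$ is $I\cO=\cO\otimes\Delta^1$, with the inclusions $i_0,i_1\colon\cO\to I\cO$ of the two ends. For $x\in V$ we write
\[x_0=[0]\otimes x,\qquad x_1=[1]\otimes x,\qquad\sigma x=-[0,1]\otimes x,\]
and we say that vertices with these labels have \emph{type} $0$, $1$ and $\sigma$, respectively.
\end{defn}

Thus $\delta\sigma x=x_0-x_1$ and $h(x_1)=\sigma x$, as in \cite{Mur}. The dimension of a monomial is its number of vertices of type $\sigma$. In cases (a)--(c), $S$ is spanned by the monomials whose first black vertex of non-zero type has type $\sigma$.

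Let $\bar d$ be the derivation of $I\cO$ which agrees with $d$ on the images of $i_0$ and $i_1$ and kills every $\sigma x$. Given a degree $0$ map $g\colon U\to I\cO$, equivariant in case (d), let $\xi_g$ be the derivation which vanishes on the images of $i_0$ and $i_1$ and sends $\sigma x$ to $g(x)$.

Let $\theta$ be a planar rooted tree whose inner vertices are unary or binary. We define $R_\theta\colon U\to I\cO$ by placing $hi_1d$ on each leaf, the operation $f\mapsto h\bar df$ on each unary vertex, and $(f,g)\mapsto-h\xi_gf$ on each binary vertex. Let $|\theta|$ be the number of leaves plus the number of unary vertices. Then $R_\theta$ takes values in dimension $|\theta|$.

\begin{thm}\label{unique}
The graded operad $I\cO$ has a unique differential such that $i_0$ and $i_1$ are DG-operad maps and
\[R(x):=x_0-x_1-d(\sigma x)\in S,\qquad x\in U.\]
It is the differential of Theorem \ref{frame}. We have $R=Hi_1d$, and the component of $R$ of dimension $m$ is $\sum_{|\theta|=m}R_\theta$.
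\end{thm}

\begin{proof}
For the differential of Theorem \ref{frame}, part (3) gives
\[R(x)=\sigma d_Vx+Hi_1\partial x\in S.\]
For $y\in U$ we have $(d'+D)hy_1=-R(y)\in S$, so $Hy_1=\sigma y$. Therefore $R=Hi_1d$.

Now let $d$ be any differential with the stated properties. Then $d=\delta+\bar d-\xi_R$. The equation $d^2\sigma x=0$ reads
\[i_0dx-i_1dx=(\delta+\bar d-\xi_R)R(x).\]
Applying $h$ and using \eqref{inverse}, we find $R=hi_1d+h\bar dR-h\xi_RR$. Since $S$ is concentrated in positive dimensions, the components $R_m$ of $R$ satisfy $R_0=0$ and
\[R_1=hi_1d,\qquad R_m=h\bar dR_{m-1}-\sum_{k=1}^{m-1}h\xi_{R_{m-k}}R_k,\quad m>1.\]
These equations determine $R$, and $\sum_{|\theta|=m}R_\theta$ solves them.
\end{proof}

\begin{cor}
In cases (a)--(c), $I\cO$ depends on $U$ but not on its decomposition into the $U_\beta$. In case (a), it is functorial for DG-operad maps sending $\cO_0$ to $\cO_0'$ and $V$ to $V'$. In the absolute case of (b), it is functorial for DG-operad maps sending $U$ to $U'$.
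\end{cor}

\begin{proof}
The operators $h$ and $\bar d$ do not involve the decomposition, and they commute with the maps of graded operads induced by the stated maps. Hence the same holds for each $R_\theta$.
\end{proof}

\begin{rem}
The cylinder of \cite{Mur} does depend on the decomposition. Let $a,b,c$ be generating cycles and $dx=a(b,c)$. If $a,b,c$ are attached together, Muro's $d\sigma x$ contains the monomial $a_0(b_0,\sigma c)$. If $b$ is attached after $a$ and $c$, it contains $a_0(b_1,\sigma c)$ instead.
\end{rem}

\section{Closed formulas}\label{closed}

In this section we are in one of the cases (a)--(c). The homotopy $H$ in Theorem \ref{frame} involves the very derivation $D$ that we want to compute. We first replace it by a homotopy which does not involve $D$ or $\partial$.

\begin{defn}
For a sequence $Y$ of graded modules, write $\br Y$ for its suspension and $\br y$ for the element of degree $|y|+1$ corresponding to $y\in Y$. The operad of \emph{bracketed monomials} $\cB(X)$ is the union of the graded operads
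\[\cB^{(0)}(X)=\sT(X),\qquad\cB^{(m+1)}(X)=\sT\big(X\oplus\br{\cB^{(m)}(X)}\big).\]
Thus $\cB(X)=\sT(X\oplus\br{\cB(X)})$. Let $\pi\colon\cB(X)\to\sT(X)$ be the operad map which kills all brackets.
\end{defn}

This is a cobar-bar construction. Iterating \eqref{monomials}, we see that $\cB(X)$ has a decomposition of the same form. The labels in $X$ of a bracketed monomial are ordered as follows: use the path order of the outer tree, and read the whole content of each bracket, in its own order, when that bracket is reached.

Take $X=N(K)\otimes U$. Let $\delta$ and $b$ be the derivations of $\cB(X)$ which restrict to $\delta$ and $d'$ on $\sT(X)$ and satisfy
\[\delta\br t=-\br{\delta t},\qquad b\br t=t-\br{bt}.\]
Apart from internal differentials, $b$ is the signed sum of all ways of erasing one pair of brackets. Induction on the number of brackets gives $b^2=0$ and $\delta b+b\delta=0$.

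For $K=\Delta^n$, formula \eqref{trick} defines an SDR of $(\cB(X),\delta)$ onto $(\cB(U),0)$, and the image $S$ of $h$ is described as in Remark \ref{S}. The operator $hb$ raises dimension and preserves the number of labels in $X$, so it is locally nilpotent. By Lemma \ref{bpl},
\[G=\sum_{k\geq0}(hb)^kh\]
is the homotopy of an SDR of $(\cB(X),\delta+b)$ onto $(\cB(U),b)$.

Finally, let $\Gamma\colon\cO\to\cB(U)$ be the map of graded operads under $\cO_0$ with
\[\Gamma x=x+\br{\Gamma\partial x},\qquad x\in U.\]
So $\Gamma t$ is the finite sum of all ways of repeatedly replacing generators $y$ by $\br{\partial y}$ in $t$, including the way which replaces nothing.

\begin{thm}\label{brackets}
For $x\in U$ and any simplex $c\colon\Delta^n\to K$, the differential of $\cO\otimes K$ is given by
\[d(c\otimes x)=\delta c\otimes x+(-1)^nc\otimes d_Vx+c\,\pi(Gd^0)^n\Gamma\partial x.\]
In particular, the differential of the cylinder is
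\[d(\sigma x)=x_0-x_1-\sum_{k\geq0}\pi(hb)^khi_1\Gamma dx.\]
\end{thm}

\begin{proof}
Extend $\Gamma$ to a map of graded operads $\cO\otimes K\to\cB(N(K)\otimes U)$ under $\cO_0$, natural in $K$, by
\[\Gamma y=y+\br{\Gamma Dy},\qquad y\in N(K)\otimes U_\beta,\]
using induction on $\beta$. Clearly $\pi\Gamma=1$.

We claim that $(\delta+b)\Gamma=\Gamma d$. Suppose that this holds on $\cO_\beta\otimes K$. Let $y\in N(K)\otimes U_\beta$ and put $y'=(\delta+d')y$. Since $dDy=-Dy'$,
\[(\delta+b)\Gamma y=y'+\Gamma Dy-\br{\Gamma dDy}=y'+\br{\Gamma Dy'}+\Gamma Dy=\Gamma dy.\]
The claim follows by induction.

Next we show that $\Gamma(S)\subset S$ for $K=\Delta^n$, again by induction on $\beta$. By naturality, $\Gamma([0]\otimes x)$ involves only the simplex $[0]$. Let $y=c\otimes x$, with $c=[0,v_1,\dots,v_m]$, $m>0$, and $x\in U_\beta$. The map $c$ commutes with $h$, so Theorem \ref{frame}(3) shows that $Dy\in S$. By induction $\Gamma Dy\in S$, and therefore $\Gamma y\in S$. Now $\Gamma$ is obtained by applying $\sT$ to a map of sequences. It thus preserves the outer tree of a monomial and its path order, and Remark \ref{S} gives $\Gamma(S)\subset S$.

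For $t\in\cO\otimes\Delta^n$, write $t=ipt-Hdt-dHt$ and apply $G\Gamma$. The first term is killed because $\Gamma i=i\Gamma$ and $Gi=0$. The second is killed because $\Gamma Hdt\in S$. By \eqref{inverse}, the third gives $-G(\delta+b)\Gamma Ht=\Gamma Ht$. Hence $G\Gamma=\Gamma H$, and so
\[(Hd^0)^n=\pi\Gamma(Hd^0)^n=\pi(Gd^0)^n\Gamma.\]
The two formulas now follow from Theorem \ref{frame}(3) and from $R=Hi_1d$.
\end{proof}

\begin{rem}
For a cellular operad, the $k$th summand in the formula for the cylinder is computed as follows. Expand $dx$ by $k$ further applications of $d$, recording each of them by a bracket, and give all vertices type $1$. Then erase the brackets one at a time, in all possible orders. At the start and after each erasure, choose a vertex of type $1$ which no vertex of type $\sigma$ precedes in the current order. Give it type $\sigma$, and give type $0$ to all earlier vertices. Add up the results with their Koszul signs.
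\end{rem}

For the rest of this section we are in case (a), where the formula can be made completely explicit. Let $T$ be a planar tree whose inner vertices are black or white. A \emph{nest} is a non-empty connected set of inner vertices.

\begin{defn}
A \emph{marked nesting} $\cN$ of $T$ is a set of nests, containing the set of all inner vertices, in which any two nests are disjoint or comparable, together with a \emph{mark} for each $N\in\cN$. The mark $s_N$ is a black vertex of $N$ lying in no smaller nest. Let $T_N$ be the tree obtained from $N$ and its adjacent edges by shrinking each maximal proper subnest to a black vertex. We require every $T_N$ to be alternating.

We call $\cN$ \emph{admissible} if, whenever $N$ is a maximal proper subnest of $N'$, the path from the root to $s_{N'}$ meets $N$, and $s_N$ comes after $s_{N'}$ in the path order.
\end{defn}

For an alternating tree $T$, let $d_T$ be the component of $d\colon V\to\cO$ indexed by $T$. To a nest $N\in\cN$ we associate the degree $0$ map $\Phi_N\colon V\to I\cO$ which first applies $d_{T_N}$, then applies to the black labels
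\begin{itemize}
\item $\sigma$ at the mark $s_N$,
\item $\Phi_{N''}$ at each shrunk subnest $N''$,
\item $i_0$ at the other vertices before $s_N$, and $i_1$ at the other vertices after $s_N$,
\end{itemize}
and finally composes in $I\cO$. Let $\Phi_\cN$ be the map associated with the largest nest. It is a composite of $|\cN|$ components of $d$, and the type of a black vertex in its output is read off by comparing that vertex with the mark of its smallest nest.

\begin{thm}\label{nests}
Let $\cO$ be any relatively pseudo-cellular non-symmetric DG-operad. For $x\in V$,
\[d(\sigma x)=x_0-x_1+\sum_{(T,\cN)}(-1)^{|\cN|}\,\Phi_\cN(x),\]
where the sum runs over all trees with an admissible marked nesting. Only finitely many summands are non-zero.
\end{thm}

We deduce this from a formula for $Hi_1$. Let $t=m\otimes y^1\otimes\cdots\otimes y^r$ be a monomial in $\cO$, as in \eqref{monomials}. Write $m(z^1,\dots,z^r)$ for the composite in $I\cO$ obtained by substituting $z^k\in I\cO$ for $y^k$.

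For $y\in V$, let $R^{>l}(y)$ be the part of $R(y)$ made of the monomials whose first black vertex of non-zero type comes after the $l$th leaf. For $k<j$, put $\phi_{kj}=i_0-R^{>l}$ if the path from the root to the $j$th black vertex of $t$ passes through the $l$th input of the $k$th one. Put $\phi_{kj}=i_0$ if that path avoids the $k$th black vertex. Finally, set
\[E_j(z)=m(\phi_{1j}y^1,\dots,\phi_{j-1,j}y^{j-1},z,y_1^{j+1},\dots,y_1^r).\]

\begin{lem}\label{telescope}
$\displaystyle Hi_1(t)=\sum_{j=1}^r(-1)^{|m|+|y^1|+\cdots+|y^{j-1}|}E_j(\sigma y^j)$.
\end{lem}

\begin{proof}
All congruences are modulo $S$. Put $\psi=i_0-R$, so that $d\sigma y=\psi y-y_1$, and let
\[E_j'(z)=m(\psi y^1,\dots,\psi y^{j-1},z,y_1^{j+1},\dots,y_1^r).\]
Substitution of planar trees preserves the relative order of the vertices of each substituted tree. Consider a vertex $w$ of a tree substituted at a position $k<j$. It precedes position $j$, and hence everything substituted at positions $\geq j$, with one exception. The exception occurs when the path to position $j$ passes through the $l$th input of position $k$ and $w$ comes after the $l$th leaf. In that case $w$ follows everything substituted at position $j$.

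Therefore $E_j(z)$ consists exactly of those terms of $E_j'(z)$ in which all black vertices preceding position $j$ have type $0$. In any other term, the first black vertex of non-zero type is the first such vertex of a monomial of some $R(y^k)$, so it has type $\sigma$. We conclude that
\[E_j(\sigma y^j)\in S,\qquad E_j(z)\equiv E_j'(z).\]
For the same reason, $m(\psi y^1,\dots,\psi y^r)\equiv i_0t$.

Take a monomial in $S$ whose first black vertex of non-zero type is labeled $\sigma y$. If we differentiate a white label, a label of type $0$, or a label after $\sigma y$, then $\sigma y$ remains the first label of non-zero type. So, modulo $S$, only $\sigma y$ contributes to the Leibniz rule. Let $s\in S$ be the right hand side of the equation in the statement. Then
\begin{align*}
ds&\equiv\sum_jE_j(\psi y^j-y_1^j)\equiv\sum_j\big(E_j'(\psi y^j)-E_j'(y_1^j)\big)\\
&=m(\psi y^1,\dots,\psi y^r)-i_1t\equiv i_0t-i_1t.
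\end{align*}
Applying $H$ and using \eqref{inverse}, we obtain $s=Hi_1t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nests}]
We prove by induction on $\beta$ that, for $x\in V_\beta$, $R(x)$ is the sum of the terms $(-1)^{|\cN|-1}\Phi_\cN(x)$, and that finitely many of them are non-zero. We have $R(x)=\sum_{T_0}Hi_1d_{T_0}x$, where $T_0$ runs over the alternating trees. Apply Lemma \ref{telescope} to each summand. The maps $R^{>l}$ occur only when $T_0$ has at least two black vertices. The labels then lie in the $V_\gamma$ with $\gamma<\beta$, where the induction hypothesis applies.

In the output of an admissible marked nesting, the first black vertex of non-zero type is the mark of the largest nest. Indeed, the other marks come after it by admissibility, and every vertex of type $1$ comes after some mark. So $R^{>l}$ is the sum over those admissible marked nestings whose outer mark comes after the $l$th leaf.

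The terms of $R(x)$ are therefore indexed by the following data: a tree $T_0$, a black vertex $s$ of $T_0$, and, at some of the black vertices below $s$, a tree with an admissible marked nesting whose outer mark comes after the leaf leading to $s$. Substituting these trees into $T_0$ identifies such data with admissible marked nestings having outer mark $s$. The corresponding term is $\Phi_\cN(x)$, with one factor $-1$ from some $\phi_{kj}$ for each nest other than the largest.
\end{proof}

\begin{rem}
In the absolute case the white vertices are identities and can be ignored, and then no summand is redundant. Let $(T,\cN)$ be admissible, with at least two black vertices. Then every $T_N$ has at least two black vertices. Let $X$ be freely generated by the black vertices of $T$. The operad $(\cB(X),b)$ is cellular, filtered by the number of brackets. Let $x$ be the generator obtained by bracketing all the nests of $\cN$. Only nestings with these same nests contribute to the part of $d\sigma x$ whose labels all come from $X$, and different marks give different monomials. Hence $\Phi_\cN(x)$ is non-zero and is not canceled.
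\end{rem}

\section{Examples}\label{examples}

\begin{exm}
In an absolutely pseudo-cellular operad with generators in arities $0$ and $1$, all trees are linear. No mark can lie to the right of another, so admissible nestings have a single nest. Theorem \ref{nests} then gives the classical cylinder of DG-algebras.

There is also a single nest for the linear operads of \cite[\S3]{Mur}, where each monomial of $dx$ has at most one black vertex. We recover Muro's formula $d\sigma x=x_0-x_1-\sigma d^1x$, where $d^1x$ is the part of $dx$ with exactly one black vertex.
\end{exm}

\begin{exm}
Let $\cO$ be absolutely pseudo-cellular and non-symmetric, with a differential having only constant, linear and quadratic parts. Admissible nestings are of three kinds:
\begin{itemize}
\item a single marked vertex;
\item two vertices, with the lower one marked;
\item a bottom vertex of type $0$ carrying $k\geq1$ marked vertices, which are split off one at a time from left to right.
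\end{itemize}

For instance, the operadic suspension of the $A$-infinity operad has generators $\mu_n$ of degree $-1$, $n\geq2$, with $d\mu_n=\sum_{p+q=n+1}\mu_p\{\mu_q\}$ in brace notation. A nesting of the third kind has Koszul sign $(-1)^k$, which cancels the sign in Theorem \ref{nests}. We get
\[d\sigma\mu_n=i_0\mu_n-i_1\mu_n-\sum_{p+q=n+1}\sigma\mu_p\{i_1\mu_q\}+\sum i_0\mu_r\{\sigma\mu_{t_1},\dots,\sigma\mu_{t_k}\},\]
where the last sum runs over $1\leq k\leq r$ and $t_1+\cdots+t_k=n+k-r$. This is the main computation of \cite[\S2]{Mur}.

Now consider the cobar construction of a connected symmetric cooperad whose coaugmentation coideal is a $\Sigma$-free sequence of complexes. Up to the naming of the ends and the sign of $\sigma$, the monomials of $R(x)$ in Fresse's cylinder \cite{Fre} have the three shapes above. They lie in $S$ for every planar embedding. By Theorem \ref{unique}, Fresse's cylinder is the normalized one.
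\end{exm}

\begin{exm}
Here is a small operad which is not quadratic. Let $a$ be a binary cycle and let $c,e$ be nullary cycles, all of degree $0$. Attach generators $y$, $z$, $x$ of arities $1,0,0$ with
\[dy=a(-,c),\qquad dz=a(e,c),\qquad dx=y(e)-z.\]
Theorem \ref{nests} gives
\begin{align*}
R(y)&=\sigma a(-,c_1)+a_0(-,\sigma c),\\
R(z)&=\sigma a(e_1,c_1)+a_0(\sigma e,c_1)+a_0(e_0,\sigma c),\\
R(x)&=\sigma y(e_1)-y_0(\sigma e)-\sigma z-a_0(\sigma e,\sigma c).
\end{align*}
The last term comes from the only nesting with two nests. The inner nest is $\{a,c\}$, with mark $c$, and the outer mark is $e$.
\end{exm}

\begin{exm}
The same formulas describe $\infty$-morphisms with an arbitrary linear part. Let $\cO$ be cellular, symmetric or not. Let $\mathcal R$ be the free graded operad with colors $A$ and $B$ on the following generators: $x_1$ of color $A$, $x_0$ of color $B$, and $\sigma x$ with inputs $A$ and output $B$, for $x\in V$, together with a unary degree $0$ generator $f$ from $A$ to $B$.

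Setting $f$ equal to the identity embeds each component of $\mathcal R$ with output $B$ in $I\cO$. The image is spanned by the monomials in which every black vertex lying below a vertex of type $0$ or $\sigma$, or below a leaf of color $B$, has type $0$. These spans are stable under $\delta$ and $\bar d$. They are stable under $h$, since a vertex precedes all vertices above it. They are stable under $\xi_g$ if $g$ takes values in the spans with all leaves of color $A$. By Theorem \ref{unique}, $R$ takes values in these last spans, so all the spans are stable under $d$ and $H$.

Thus $\mathcal R$ is a DG-operad, with $df=0$ and
\[d\sigma x=x_0(f,\dots,f)-f(x_1)-R(x),\]
where $f$ is inserted in $R(x)$ wherever the colors require it. Restricting $H$ shows that $\mathcal R$ is a resolution of the colored operad whose algebras are maps of $\cO$-algebras. Markl \cite{Mar} proved that resolutions of this shape exist for minimal models. Theorems \ref{brackets} and \ref{nests} give their differential in closed form.
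\end{exm}

\section{Obstructions}\label{obstructions}

We first show that functoriality for all maps is impossible, for our cylinders and for any other small ones. Given a finite set $E$ of symbols of degree $0$ and arity $\geq2$, let $\cF(E)$ be the operad which they freely generate, with trivial differential. We may work either with non-symmetric or with symmetric operads.

\begin{thm}\label{nofunctor}
Let $\Bbbk\neq0$. On the full subcategory of DG-operads formed by the $\cF(E)$, there is no functor $I$ to DG-operads, with natural maps $i_0,i_1\colon\cF(E)\to I\cF(E)$ and $p\colon I\cF(E)\to\cF(E)$, such that:
\begin{enumerate}
\item $pi_0=pi_1=1$ and $p$ is a quasi-isomorphism;
\item as a graded operad, $I\cF(E)$ is freely generated by $i_0E$, $i_1E$, and, for each $e\in E$, one element of degree $1$ with the arity of $e$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $I$ exists. We first identify its values. In $I\cF(e)$, in the arity of $e$, the differential must map the degree $1$ part isomorphically onto the kernel of $p$ in degree $0$. So there is a unique $\sigma e$ with $d\sigma e=e_0-e_1$, and $e_0,e_1,\sigma e$ freely generate $I\cF(e)$.

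The natural map $\coprod_{e\in E}I\cF(e)\to I\cF(E)$ commutes with the projections onto $\cF(E)$, so it is a quasi-isomorphism. Suppose that it is bijective in arities $<n$. Then it is bijective on the decomposables of arity $n$, and hence a quasi-isomorphism on the indecomposables of arity $n$. These indecomposables are concentrated in degrees $0$ and $1$, and the map is bijective in degree $0$. By the five lemma, it is bijective in degree $1$ as well. By induction on $n$, $I\cF(E)$ is freely generated by the $e_0,e_1,\sigma e$, $e\in E$.

An element $t\in\cF(E)$ of arity $\geq2$ is the image of a generator $w$ under a unique map $g_t\colon\cF(w)\to\cF(E)$. Put $s(t)=I(g_t)(\sigma w)$. Then
\[ds(t)=i_0t-i_1t,\qquad s(e)=\sigma e,\qquad I(g)s(t)=s(gt)\]
for every map $g$ in our subcategory.

Multiplying the labels of a tree maps $I\cF(E)$ to the free graded commutative DG-algebra on the $e_0,e_1,\sigma e$. Each $I(g)$ induces a map of these algebras. Let $\bar s(t)$ be the part of the image of $s(t)$ which is linear in each triple $(e_0,e_1,\sigma e)$, $e\in E$. For $E=\{u,v\}$, the equation $d\bar s(u\circ_iv)=u_0v_0-u_1v_1$ forces
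\begin{equation}\label{scalar}
\bar s(u\circ_iv)=\sigma u\,\big(av_0+(1-a)v_1\big)+\big((1-a)u_0+au_1\big)\,\sigma v
\end{equation}
for some $a\in\Bbbk$, which depends only on $i$ and on the arities. Let $a_i$ be this scalar when $u$ is ternary and $v$ is binary.

Take $E=\{x,y,z\}$, with $x$ ternary and $y,z$ binary. For $1\leq i<j\leq3$, consider
\[t=(x\circ_iy)\circ_{j+1}z=(x\circ_jz)\circ_iy.\]
Let $u$ have arity $4$, and let $b$ and $c$ be the scalars of $u\circ_{j+1}z$ and $u\circ_iy$. A monomial of arity $5$ in $u$ and $z$ either contains each of them once or does not contain $u$. Hence $\bar s(t)$ is obtained from $\bar s(u\circ_{j+1}z)$ by the substitutions $u_k\mapsto x_ky_k$ and $\sigma u\mapsto\bar s(x\circ_iy)$. Similarly, it is obtained from $\bar s(u\circ_iy)$ by $u_k\mapsto x_kz_k$ and $\sigma u\mapsto\bar s(x\circ_jz)$. We compare the coefficients of $\sigma y$ and of $\sigma z$ in the two results, using \eqref{scalar}:
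\begin{align*}
\big((1-a_i)x_0+a_ix_1\big)\big(bz_0+(1-b)z_1\big)&=(1-c)x_0z_0+cx_1z_1,\\
(1-b)x_0y_0+bx_1y_1&=\big((1-a_j)x_0+a_jx_1\big)\big(cy_0+(1-c)y_1\big).
\end{align*}
The first equation gives $a_ib=0$ and $(1-a_i)(1-b)=0$. Thus $b=1-a_i$ and $a_i^2=a_i$. Setting $y_0=y_1=1$ in the second gives $b=a_j$. So $a_i+a_j=1$ for all $i<j$, and therefore $2a_1=1$. Multiplying $a_1^2=a_1$ by $4$ yields $1=2$, a contradiction.
\end{proof}

We now turn to the conditions on the symmetric group actions. By (d), none is needed when every prime is invertible in $\Bbbk$. The next result shows that this is the only such case.

\begin{prop}
Let $\ell$ be a prime which is not invertible in $\Bbbk$. There is an absolutely pseudo-cellular symmetric DG-operad $\cO$, with $\Bbbk$-free generators $V$ in arities $\ell$ and $\ell^2$ and decomposable differential, with the following property. The graded operad $\cF(N(\Delta^1)\otimes V)$ has no differential for which $i_0$ and $i_1$ are DG-operad maps and $v_0-v_1-d\sigma v$ is decomposable for every $v\in V$.
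\end{prop}

\begin{proof}
Let $V_0$ be spanned by a $\Sigma_\ell$-invariant element $a$ of arity $\ell$ and degree $0$. The element $t=a(a,\dots,a)$ is fixed by $W=\Sigma_\ell\wr\Sigma_\ell$. Let $V_1$ be the $\Sigma_{\ell^2}$-module induced from a $W$-invariant element $x$ of degree $1$, and put $dx=t$.

Suppose that a differential as in the statement exists. Then $d\sigma a=a_0-a_1$. The element $R=x_0-x_1-d\sigma x$ is a $W$-invariant combination of trees labeled by $a_0,a_1,\sigma a$, and $dR=i_0t-i_1t$.

Consider the two monomials which have the same tree with numbered leaves as $t$, all upper labels $a_0$, and lower label $a_0$ or $a_1$. Let $\chi$ be the linear form which is $1$ on these two monomials and $0$ on all others. Then $\chi(dR)=1$.

On the other hand, $\chi d$ vanishes on every degree $1$ monomial in $a_0,a_1,\sigma a$, except on those obtained from the two monomials above by replacing one upper label by $\sigma a$. On these it takes the value $1$. They form two $W$-orbits of size $\ell$. Since $R$ is invariant, $\chi(dR)\in\ell\Bbbk$, which is a contradiction.
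\end{proof}

\begin{exm}
It is not enough that the cells be $\Sigma$-free: we can drop neither the condition on $\cO_0$ in (b) nor the condition $\cO(0)=0$ in (c). Let $\Bbbk=\mathbb F_\ell$, let $\cO_0$ be the commutative operad, and attach one nullary cycle $y$ of degree $1$. In arity $0$, a small cylinder is the free commutative algebra on $y_0,y_1,\sigma y$, with $d\sigma y=y_0-y_1$. The element $(\sigma y)^\ell$ is a cycle killed by $p$. It is not a boundary, since $d$ preserves the number of factors and no product of $\ell$ generators has larger degree. Hence $p$ is not a quasi-isomorphism.
\end{exm}

\end{document}
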